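# A short construction of gasket Julia sets of positive area

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Xiao and Yang proved that there are rational maps whose Julia sets are generalized Sierpiński gaskets of positive area, some with a Cremer point and some infinitely renormalizable. Their proof relies on deep theorems about Siegel disks of rational maps. We give a proof that needs none of them. The gasket structure comes instead from an elementary fact: the square root maps a half-plane containing 1, but not 0, into itself.

## 1. Introduction

Following [HXY], a *gasket* is a locally connected continuum in $\widehat{\mathbb C}$ with empty interior such that:

1. every complementary component is a Jordan domain;
2. for some $N$, the boundaries of any two complementary components share at most $N$ points;
3. no three complementary components have a common boundary point;
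4. the *contact graph* is connected. Its vertices are the complementary components, and two are joined when they touch, that is, when their boundaries meet.

We reprove the main result announced in the abstract of [HXY].

**Theorem A** (He–Xiao–Yang [HXY, Theorem 1.2]). *There are rational maps whose Julia sets are gaskets of positive area. They can be chosen to have a Cremer point, and they can be chosen to be infinitely renormalizable.*

Theorems 1.1 and 1.3 of [HXY] are independent results about other maps and are not treated here.

Let $K_c$ be the filled Julia set of $Q_c(z)=z^2+c$. We deduce Theorem A from the following statement.

**Theorem B.** *Suppose that $K_c$ is connected and has empty interior. Then there is $t$ with $|t|<1$ such that an iterate of*
$$f_t(z)=\frac{z^2+t}{z^2-1}$$
*has a quadratic-like restriction hybrid equivalent to $Q_c$, and $J(f_t)$ is a gasket with $N=1$ whose contact graph is a tree. The Fatou set of $f_t$ is the basin of the superattracting cycle $\{1,\infty\}$.*

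### Previous work

To my knowledge, the only previous proof of Theorem A is that of [HXY]. It places a copy of a quadratic Julia set of positive area in the Julia set of a quadratic rational map with a bounded type Siegel disk. Fu and Yang [FY] had used such copies to construct carpets of positive area. Besides the three inputs listed below, the proof in [HXY] uses:

- Zhang's theorem that bounded type Siegel disks are quasidisks with a critical point on the boundary [Z];
- the Main Lemma of Wang, Yang, Zhang and Zhang on the shrinking of pullbacks near such disks [WYZZ];
- Shishikura's bound on cycles of Fatou components [S];
- McMullen's universality theorem for the Mandelbrot set [Mc].

The map $f_t$ is conjugate to $\mu/(z^2+2z)$ with $\mu=1+t$. The basins in this family were studied by Timorin [T] and by Aspenberg and Yampolsky [AY]. Luo and Zhang [LZ] studied gaskets in it and the dynamics on their contact graphs. A remark at the end of [HXY, §3] says, without proof, that this family can also give positive area.

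### What is new

The contribution is the proof. It uses none of the four results above, and no comparable theorem replaces them. There are three steps.

- One convexity observation shows, for all $|t|<1$, that the two immediate basins are Jordan domains touching at one point (§2).
- An explicit composition of inverse branches gives a quadratic-like family away from these basins (§3).
- Every other Fatou component is then a univalent pullback of a single Jordan domain whose closure avoids the postcritical set. The gasket properties follow (§4).

The second step adapts the classical construction of quadratic-like maps near a Misiurewicz parameter [DH, Chapter V], [Mc]. Lemma 3 is a form of the classical shrinking lemma. Both are proved here in full.

### Inputs

Apart from textbook complex analysis, plane topology and basic properties of Julia sets [Mi], we use three published results. The proof in [HXY] depends on all three as well.

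**Buff–Chéritat** [BC, Theorems 1 and 3]. *There are quadratic polynomials with a Cremer fixed point, and infinitely renormalizable quadratic polynomials, whose Julia sets have positive area.* See also [AL] for the second type. As is standard, in both cases $K_c$ is connected and has empty interior.

**Douady–Hubbard** [DH, Theorem 1 and Chapter IV]. A *quadratic-like map* is a proper holomorphic map $U\to V$ of degree two between Jordan domains with $\overline U\subset V$. Its filled Julia set consists of the points that never leave $U$.

- **(DH1)** *Every quadratic-like map is hybrid equivalent to some $Q_c$. In particular, the two maps are quasiconformally conjugate near their filled Julia sets.*
- **(DH2)** *Let $V$ be a round disk centred at $0$. Let $g_v:U_v\to V$, $v\in V$, be an analytic family of quadratic-like maps with critical point $0$, such that $g_v(0)=v$ and $U_v\subset\frac12V$. Then every $Q_c$ with connected $K_c$ is hybrid equivalent to some $g_v$.*

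Statement (DH2) is a special case of their theorem on Mandelbrot-like families: the connectedness locus is compact, and the critical value winds once around the critical point.

**Whyburn** [W, Theorem 4.4, pp. 112–113]. *A continuum in the sphere is locally connected if its complementary components are Jordan domains and, for each $\varepsilon>0$, only finitely many have spherical diameter greater than $\varepsilon$.*

Throughout, $f^n$ denotes the $n$th iterate of a map $f$, and closures are taken in $\widehat{\mathbb C}$.

## 2. Two Jordan domains that touch once

Let $|t|<1$. We omit the subscript $t$ when the parameter is fixed. Write
$$f(z)=m(z^2),\qquad m(w)=\frac{w+t}{w-1}.$$
The Möbius map $m$ is an involution. It exchanges $1$ with $\infty$, and $0$ with $-t$. The critical points of $f$ are $0$ and $\infty$, with critical values $-t$ and $1$. Let $\mathcal B$ be the basin of the superattracting cycle $\{1,\infty\}$. Put
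$$E=\{|z|>1\}\cup\{\infty\},\qquad H=m(E)=\{w\in\mathbb C:|w-1|<|w+t|\}.$$

The half-plane $H$ contains $1$, and its closure omits $0$ and $-t$. In particular $H\cap(-H)=\emptyset$, and $\overline H$ misses $(-\infty,0]$. The principal square root therefore defines a continuous injection
$$h(z)=\sqrt{m(z)}\quad(z\in\overline E),\qquad h(1)=\infty.$$
It is holomorphic in $(t,z)$ for $z\in E$. By definition,
$$f^{-1}(z)=\{h(z),-h(z)\}\ \text{ for } z\in\overline E,\qquad f^{-1}(H)=E. \tag{1}$$

The key observation is that
$$\sqrt w\in H\ \text{ for all finite } w\in\overline H,\qquad\text{and hence}\qquad h(\overline E\setminus\{1\})\subset H. \tag{2}$$
To see this, write $H=\{\operatorname{Re}(e^{-i\theta}w)>\delta\}$ with $\delta>0$ and $|\theta|<\pi/2$. Then
$$\log H=\{x+iy:\ |y-\theta|<\pi/2,\ \ x>\log\delta-\log\cos(y-\theta)\}.$$
This open set is convex and contains $0$, so division by $2$ maps its finite boundary points, as well as the set itself, into it.

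**Lemma 1.** *Let $W=E\cap H$.*

*(a) We have $h(W)\subset W$, and $h^n$ converges on $W$ to a fixed point $\alpha\in W$. The convergence is locally uniform in $(t,z)$, so $\alpha$ is holomorphic in $t$.*

*(b) The Fatou components $A\ni\infty$ and $B\ni1$ are Jordan domains, and*
$$\overline A\subset E,\qquad \overline B\subset H,\qquad f^{-1}(B)=A,\qquad f^{-1}(A)=B\cup(-B).$$

*(c) We have $\overline A\cap\overline B=\{\alpha\}$.*

*Proof.* (a) The line $\partial H$ passes through the point $(1-t)/2$ of the unit disk, so $W$ is a Jordan domain. The involution $m$ preserves $W$, and by (2) the square root maps $W$ into itself. Thus $h(W)\subset W$.

By Brouwer's theorem, $h$ has a fixed point $\alpha\in\overline W$. Since $h(1)=\infty$, we have $\alpha\ne1$, so $\alpha\in H$ by (2). Since $f(\alpha)=\alpha$, (1) gives $\alpha\in E$. Hence $\alpha\in W$.

The map $h:W\to W$ is not onto, because by (2) the compact set $h(\overline W)$ misses the finite points of $\partial H\cap\overline W$. By the Schwarz lemma, $h^n\to\alpha$ on $W$. The functions $1/h_t^n(z)$ are bounded by $1$, so Montel's theorem makes the convergence locally uniform in $(t,z)$.

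(b) Choose a small round disk $\Delta$ centred at $1$ with $\overline\Delta\subset\mathcal B$ and $f^2(\overline\Delta)\subset\Delta$. Put
$$D=E\setminus\overline\Delta,\qquad D'=f^{-1}(h(D)).$$
The Jordan domain $h(D)$ contains the critical value $1$. By (2), its closure lies in $H$, and so omits the other critical value $-t$. Hence $D'$ is a Jordan domain and $f^2:D'\to D$ is proper of degree two.

If $z\in\overline{D'}$, then $f(z)\in H$, so $z\in E$. Also $f^2(z)\in\overline D$, so $z\notin\overline\Delta$. Thus $\overline{D'}\subset D$, and $f^2:D'\to D$ is quadratic-like. Its critical point $\infty$ is fixed, so by (DH1) it is hybrid equivalent to $z^2$.

Its filled Julia set is therefore the closure of a Jordan domain $A\subset\mathcal B$ whose boundary misses $\mathcal B$. So $A$ is the Fatou component containing $\infty$. By (1), the components of $f^{-1}(A)$ are $B=h(A)$ and $-B$. We have $\overline A\subset D\subset E$ and $\overline B\subset H$. Finally, $f^{-1}(B)=\{z\in D':f^2(z)\in A\}=A$.

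(c) The fixed point $\alpha$ is not in $\mathcal B$, so $\alpha\in D$. Since $f(\alpha)=h(\alpha)$, it lies in $D'$, and hence in the filled Julia set $\overline A$. Then $\alpha=h(\alpha)\in\overline B$ as well.

The compact set $X=\overline A\cap\overline B\subset W$ satisfies $f(X)\subset X$, and $h\circ f$ is the identity on $\overline B$. So $X\subset h^n(X)$ for all $n$, and (a) gives $X=\{\alpha\}$. ∎

## 3. Choosing the parameter

**Lemma 2.** *Suppose that $K_c$ is connected. Then there are $|t|<1$, $p\ge1$ and a quadratic-like map $f_t^p:U\to V$, with critical point $0$ and hybrid equivalent to $Q_c$, such that*
$$V\cap(E\cup H_t)=\emptyset,\qquad V\cap f_t^j(U)=\emptyset\quad(0<j<p). \tag{3}$$

*Proof.* **A parameter for which $0$ lands on $\alpha$.** The orbit of $0$ begins
$$0\mapsto-t\mapsto x_t:=-\frac{t}{1-t}.$$
The fixed points of $f_t$ are the solutions of $z^3-z^2-z=t$. For $0<t<1$, one solution lies in $(3/2,2)\subset W_t$. It is fixed by $h_t$, so it equals $\alpha_t$.

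As $t$ runs through $(0,1)$, the sum $\alpha_t+x_t$ goes from positive values to $-\infty$. Its derivative is
$$\frac1{3\alpha_t^2-2\alpha_t-1}-\frac1{(1-t)^2}<0,$$
since the first fraction is less than $1$ and the second is greater than $1$. So the sum has a simple zero $t_0\in(0,1)$. For this parameter the critical orbit is
$$0\mapsto-t_0\mapsto-\alpha\mapsto\alpha\mapsto\alpha.$$

Define a univalent map $\gamma_t:E\to\mathbb C$ and a holomorphic function $\sigma$ by
$$\gamma_t(u)=m_t(-h_t(u)),\qquad \sigma(t)=\gamma_t(-\alpha_t).$$
For $t$ near $t_0$, the point $x_t$ lies in $E$ and has preimages $\pm t$. Since $-t\notin H_t$, we have $h_t(x_t)=t$, and so $\gamma_t(x_t)=0$. By univalence, $\sigma(t)=\gamma_t(-\alpha_t)-\gamma_t(x_t)$ also has a simple zero at $t_0$.

**A branch from $0$ into $W$.** For $t=t_0$, the point $0$ lies in the Julia set, because $\alpha$ does. Its iterated preimages are dense in the Julia set, so $f_{t_0}^k(y)=0$ for some $y\in W_{t_0}$ and $k\ge1$. Neither critical point ever maps to $0$, so none of $y,f_{t_0}(y),\dots,f_{t_0}^{k-1}(y)$ equals $0$ or $\infty$.

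The implicit function theorem gives an inverse branch $\phi_t(w)$ of $f_t^k$, holomorphic near $(t_0,0)$, with $\phi_{t_0}(0)=y$. Choose a disk $V=\{|w|<r\}$, and then a closed disk $T$ centred at $t_0$, so small that $\phi$ is defined near $T\times\overline V$ and, for all $t\in T$:

- $\phi_t(\overline V)\subset W_t$;
- $V$ is disjoint from $E$, from $\pm H_t$, and from $f_t^i(\phi_t(V))$ for $0\le i<k$;
- $|\sigma(t)|<r^2/4$, and $\sigma(t)\ne0$ unless $t=t_0$.

**The quadratic-like family.** The maps
$$\psi_{n,t}(w)=\gamma_t\bigl(-h_t^n(\phi_t(w))\bigr)$$
are univalent near $\overline V$. By Lemma 1(a), they converge to $\sigma(t)$ uniformly on $T\times\overline V$. Fix $n\ge1$ so large that $\psi_t:=\psi_{n,t}$ satisfies
$$|\psi_t(w)|<r^2/4\ \text{ on }T\times\overline V,\qquad |\psi_t(w)-\sigma(t)|<|\sigma(t)|\ \text{ on }\partial T\times\overline V.$$
By Rouché's theorem, for each $v\in V$ the equation $\psi_t(v)=0$ has exactly one solution $t=t(v)$ in $T$. The solution is simple, so it depends holomorphically on $v$. The set
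$$U_v=\{z:\ z^2\in\psi_{t(v)}(V)\}$$
is a Jordan domain with $0\in U_v\subset\frac12V$, and its boundary moves holomorphically with $v$.

Let $t=t(v)$ and $z^2=\psi_t(w)$ with $w\in V$. Put $u=-h^n(\phi(w))\in E$. Since $f$ is even, the orbit of $z$ is
$$z\mapsto -h(u)\mapsto u\mapsto h^{n-1}(\phi(w))\mapsto\cdots\mapsto\phi(w)\mapsto\cdots\mapsto w.$$
This takes $p=n+k+2$ steps. Each intermediate point lies in $-H$, in $E$, or in some $f^i(\phi(V))$ with $0\le i<k$. So (3) holds for $U=U_v$.

The restriction of $f_{t(v)}^p$ to $U_v$ is
$$g_v:U_v\to V,\qquad g_v(z)=\psi_{t(v)}^{-1}(z^2).$$
This is an analytic family of quadratic-like maps with critical point $0$ and $g_v(0)=v$. Now apply (DH2). ∎

## 4. Proof of Theorem B

Suppose that $K_c$ is connected with empty interior. Take $f=f_t$ and $g=f^p:U\to V$ from Lemma 2. Let $J=J(f)$, and let $K$ be the filled Julia set of $g$.

By the conjugacy with $Q_c$, the set $K$ is a continuum with empty interior, $0\in K$, and $V\setminus K$ is connected. Every point of $K$ is a limit of points that leave $U$ under iteration of $g$, so $K\subset J$. Put
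$$\mathcal K=K\cup f(K)\cup\dots\cup f^{p-1}(K),\qquad P=\mathcal K\cup\{1,\infty\}.$$
The compact set $P$ contains both critical points, and $f(P)\subset P$. By (3), $P\cap V=K$.

Every orbit in $\mathcal K$ visits $V$ infinitely often. An orbit that enters $\overline A\cup\overline B\subset E\cup H$ stays there, and so never visits $V$ again. Therefore
$$\mathcal K\text{ misses the closure of every component of }\mathcal B. \tag{4}$$

On a simply connected domain disjoint from $P$, all inverse branches of all iterates of $f$ are defined and univalent.

**Lemma 3.** *Let $O$ be a simply connected domain that misses $P$ and meets $\mathcal B$. Let $\chi_j$ be branches of $f^{-n_j}$ on $O$, with $n_j\to\infty$. Then $\operatorname{diam}\chi_j(L)\to0$ for every compact $L\subset O$.*

*Proof.* The branches omit $P$, so they form a normal family. Suppose that a subsequence has a nonconstant limit $\chi$. Pick $w\in O\cap\mathcal B$ and put $z=\chi(w)$. By Hurwitz's theorem, along the subsequence $z=\chi_j(w_j)$ with $w_j\to w$. Thus $f^{n_j}(z)\to w$. This is impossible, since the only points of $\mathcal B$ at which an orbit can accumulate are $1$ and $\infty$. ∎

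**Step 1: the Fatou set is $\mathcal B$.** Let $z\notin\mathcal B$. We show that $z\in J$. This is clear if the orbit of $z$ meets $K$, so assume that it does not.

We claim that the orbit has an accumulation point $w$ in a component of $\widehat{\mathbb C}\setminus P$ that meets $\mathcal B$.

First, $\widehat{\mathbb C}\setminus P$ has only one component. Indeed, the sets $f^j(K)$, $0\le j<p$, are pairwise disjoint: if $f^i(K)$ met $f^j(K)$ with $i<j$, then $f^{p-j+i}(K)$ would meet $K$, contrary to (3). For $0<j<p$, the map $f^{p-j}$ sends $f^j(U)$ conformally onto $V$ and $f^j(K)$ onto $K$, because both $f$ and $f^p$ have degree two on $U=-U$. So $P$ is a finite disjoint union of compact sets that do not separate the sphere, and hence does not separate it.

It remains to find $w\notin P$. The orbit does not accumulate at $1$ or $\infty$. If it accumulates on $\mathcal K$, then it visits $U$ infinitely often. Since it never meets $K$, it then visits $U\setminus g^{-1}(U)$ infinitely often. The closure of this set lies in $V\setminus K$, which misses $P$. The claim follows.

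Choose a domain $O\ni w$ as in Lemma 3, for instance a thin neighbourhood of a simple polygonal arc from $w$ to $\mathcal B$ that avoids $P$. Let $L\subset O$ be a closed disk centred at $w$. Take $n_j\to\infty$ with $f^{n_j}(z)\in L$, and let $\chi_j$ be the branch of $f^{-n_j}$ sending $f^{n_j}(z)$ to $z$. The sets $\chi_j(L)$ contain $z$ and shrink to it, while $f^{n_j}$ maps them onto $L$. So the iterates are not equicontinuous at $z$, and $z\in J$.

**Step 2: Jordan domains and local connectivity.** Define the *depth* of a Fatou component $\Omega$ as the least $d\ge0$ with $f^d(\Omega)\in\{A,B\}$. There are finitely many components of each depth. By Lemma 1(b), the only one of depth one is $C=-B$.

By (4) and the inclusion $\overline C\subset-H$, the closed Jordan domain $\overline C$ misses $P$. So it has a simply connected neighbourhood $O$ that misses $P$. Every component of depth $d\ge1$ has the form
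$$\Omega=\chi(C),\qquad\text{where $\chi$ is a univalent branch of $f^{-(d-1)}$ on $O$.} \tag{5}$$

Hence all Fatou components are Jordan domains, and by Lemma 3 their diameters tend to zero. The set $J$ is connected because its complementary components are simply connected. It is locally connected by Whyburn's criterion. It has empty interior because the Fatou set is nonempty.

**Step 3: contacts.** We first note that distinct Fatou components with a common boundary point $z$ have distinct images. By (4), $z$ is not critical. Suppose that both components map onto $G$. Since $G$ is a Jordan domain, $z$ has a neighbourhood $Z$ on which $f$ is injective and for which $f(Z)\cap G$ is connected. Then $Z\cap f^{-1}(G)$ is a connected subset of the Fatou set meeting both components, a contradiction.

It follows that no three components have a common boundary point. Otherwise their images would stay distinct forever, whereas eventually each is $A$ or $B$.

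Next let $\Omega$ have depth $d\ge1$, and write $\Omega=\chi(C)$ as in (5). Since $C=-B$ touches $A=-A$ at $-\alpha$, the component $\Omega$ touches a component of $f^{-(d-1)}(A)$ at $\chi(-\alpha)$. That component has depth less than $d$.

Conversely, suppose that $\Omega$ touches another component $\Omega'$ of depth at most $d$, at a point $z$. Then $f^d(\Omega)$ and $f^d(\Omega')$ are distinct, so they are $A$ and $B$. By Lemma 1(c), $f^d(z)=\alpha$. The map $f$ is injective on $\overline C\subset-H$, so $f^d$ is injective on $\overline\Omega$. Therefore $z=\chi(-\alpha)$.

Since there are no triple points, each component of positive depth touches exactly one other component of smaller or equal depth. That neighbour has strictly smaller depth, and the two share exactly one point. The components $A$ and $B$ of depth zero also share exactly one point. Thus $N=1$ and the contact graph is a tree. This proves Theorem B. ∎

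## 5. Proof of Theorem A

Apply Theorem B to a Buff–Chéritat polynomial $Q_c$ of either type. The Julia set $J(f)$ is a gasket containing $K$, which is a quasiconformal image of $K_c$. Quasiconformal maps and their inverses preserve sets of zero area, so $J(f)$ has positive area.

If $Q_c$ has a Cremer fixed point, the corresponding fixed point of $f^p$ lies in $J(f)$. It is not repelling, since being repelling is invariant under topological conjugacy [Mi, §8]. It is not parabolic, since the Fatou set is $\mathcal B$. So it is a Cremer point.

If $Q_c$ is infinitely renormalizable, each renormalization can be restricted, by pulling back its domain, to an arbitrarily small neighbourhood of its filled Julia set. The conjugacy then carries a renormalization of $Q_c$ of period $q$ to a renormalization of $f$ of period $pq$. So $f$ is infinitely renormalizable. ∎

## References

[AL] A. Avila and M. Lyubich, *Lebesgue measure of Feigenbaum Julia sets*, Ann. of Math. 195 (2022), 1–88.

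[AY] M. Aspenberg and M. Yampolsky, *Mating non-renormalizable quadratic polynomials*, Comm. Math. Phys. 287 (2009), 1–40.

[BC] X. Buff and A. Chéritat, *Quadratic Julia sets with positive area*, Ann. of Math. 176 (2012), 673–746.

[DH] A. Douady and J. H. Hubbard, *On the dynamics of polynomial-like mappings*, Ann. Sci. École Norm. Sup. 18 (1985), 287–343.

[FY] Y. Fu and F. Yang, *Area and Hausdorff dimension of Sierpiński carpet Julia sets*, arXiv:1812.03016.

[HXY] X. He, Y. Xiao and F. Yang, *Rational maps whose Julia sets are generalized Sierpiński gaskets*, arXiv:2503.18264.

[LZ] Y. Luo and Y. Zhang, *On quasiconformal non-equivalence of gasket Julia sets and limit sets*, arXiv:2402.12709.

[Mc] C. T. McMullen, *The Mandelbrot set is universal*, in: The Mandelbrot Set, Theme and Variations, Cambridge University Press, 2000, 1–17.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

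[S] M. Shishikura, *On the quasiconformal surgery of rational functions*, Ann. Sci. École Norm. Sup. 20 (1987), 1–29.

[T] V. Timorin, *The external boundary of the bifurcation locus $M_2$*, arXiv:math/0702150.

[W] G. T. Whyburn, *Analytic Topology*, AMS Colloquium Publications 28, 1942.

[WYZZ] S. Wang, F. Yang, G. Zhang and Y. Zhang, *Local connectivity of Julia sets of some rational maps with Siegel disks*, 2025.

[Z] G. Zhang, *All bounded type Siegel disks of rational maps are quasi-disks*, Invent. Math. 185 (2011), 421–466.
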